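\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MID}{\mathcal{MID}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Iterated Aluthge Transforms and Roots]{Iterated Aluthge Transforms and Roots of Subnormal Weighted Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weighted shift whose Berger measure has at most six atoms, the Aluthge transform is known to be subnormal exactly when the square root shift is, and this fails for seven atoms. We show that the $k$-th iterated Aluthge transform is subnormal exactly when the $2^k$-th root shift is, provided the representing measure, which need not be positive, has at most $2^k+4$ atoms. This fails for $2^{k+2}-1$ atoms. We then remove every restriction on the Berger measure: infinitely many Aluthge iterates of a subnormal shift are subnormal if and only if all its roots are, that is, if and only if the shift is moment infinitely divisible. No finite number of iterates suffices, since every finite set containing $0$ occurs as the set of indices of the subnormal iterates. We prove corresponding results for all $\lambda$-Aluthge transforms.
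\end{abstract}

\subjclass[2020]{Primary 47B37, 44A60. Secondary 47B20, 30C15.}
\keywords{Subnormal weighted shift, iterated Aluthge transform, square root problem, Mellin transform, moment infinite divisibility.}
\maketitle

\section{Introduction}

A bounded Hilbert space operator is \emph{subnormal} if it has a normal extension. Given an operator $T$ with polar decomposition $V|T|$ and a number $0<\lambda<1$, put
$$\Delta_\lambda T:=|T|^{\lambda}V|T|^{1-\lambda}.$$
For $\lambda=\frac12$ this is the Aluthge transform \cite{Al}. We write $\Delta_\lambda^k$ for the $k$-th iterate.

Let $W$ be the unilateral weighted shift $We_n=\alpha_ne_{n+1}$ on $\ell^2(\Z_+)$, with bounded positive weights. Its moments are $\gamma_0:=1$ and $\gamma_n:=\alpha_0^2\cdots\alpha_{n-1}^2$. By the theorem of Berger, Gellar and Wallen \cite[III.8.16]{Con}, $W$ is subnormal precisely when
\begin{equation}\label{rep}
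\gamma_n=\int t^n\,d\mu(t)\qquad(n\ge0)
\end{equation}
for a compactly supported positive measure $\mu$ on $[0,\infty)$, the \emph{Berger measure}. The finitely atomic Berger measures correspond to the recursively generated subnormal shifts. For $s>0$, let $W^{(s)}$ be the shift with weights $\alpha_n^s$. One calls $W$ \emph{moment infinitely divisible} ($\MID$) if every $W^{(s)}$ is subnormal \cite{BCE1}.

The operator $\Delta_\lambda W$ is the shift with weights $\alpha_n^{1-\lambda}\alpha_{n+1}^\lambda$. Hence the $n$-th moment of $\Delta_\lambda^kW$ is
\begin{equation}\label{mom}
C_k\prod_{j=0}^k\gamma_{n+j}^{w_j},\qquad w_j:=\binom kj\lambda^j(1-\lambda)^{k-j},\quad C_k:=\prod_{j=0}^k\gamma_j^{-w_j}.
\end{equation}
Products and translates of moment sequences are moment sequences. So if $\lambda=a/b$ and $B=b^k$, then
\begin{equation}\label{easy}
W^{(1/B)}\text{ is subnormal}\ \Longrightarrow\ \Delta_\lambda^kW\text{ is subnormal}.
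\end{equation}
For the same reason, all iterates of an $\MID$ shift are subnormal, for any $\lambda$. We study the converse question.

\medskip
\noindent{\bf Problem.} To what extent does the subnormality of Aluthge iterates of $W$ force the subnormality of roots of $W$?
\medskip

Roots and Aluthge iterates were examined side by side by Exner \cite{Ex}, who proved that all of them are subnormal for the Agler shifts; see also \cite{CE}. For $\lambda=\frac12$ and $k=1$, the converse of \eqref{easy} was conjectured for finitely atomic Berger measures in \cite[Conjecture 4.6]{CKY}. It was verified for two atoms in \cite{LLY}, for up to five in \cite{CKY} and for six in \cite{EHIZ}. The work closest to ours is that of Curto, El Azhar, Omari and Zerouali \cite{CEOZ}. Using the Mellin transform, they gave a unified proof for at most six atoms, and they found counterexamples with seven, eight and nine atoms. In another direction, Benhida, Curto and Exner \cite{BCE2} showed that a shift with convergent weights is $\MID$ as soon as one of its Aluthge iterates is $\MID$. We assume only that iterates are subnormal.

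Our results are as follows. Fractions $a/b$ are always in lowest terms.

\begin{itemize}
\item Let $\mu$ in \eqref{rep} be a finitely atomic real measure with $p$ atoms in $(0,\infty)$. The converse of \eqref{easy} holds whenever $p\le B+4$ (Theorem \ref{finite}). The case $B=2$ is the main theorem of \cite{CEOZ} without the hypothesis that $W$ is subnormal. The converse fails for a positive measure with $4B-1$ atoms (Theorem \ref{counter}).
\item For an arbitrary subnormal $W$ and any $\lambda\in(0,1)$, the shift $\Delta_\lambda^kW$ is subnormal for infinitely many $k$ if and only if $W$ is $\MID$ (Theorem \ref{main}). Thus the conjectured equivalence, although false for one step, holds for every Berger measure when both operations are iterated indefinitely.
\item As $W$ ranges over the subnormal shifts, the sets $\{k:\Delta_\lambda^kW\text{ is subnormal}\}$ are exactly $\Z_+$ and its finite subsets containing $0$. None of the finite sets forces a subnormal square root (Theorem \ref{sets}).
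\end{itemize}

The largest number of atoms up to which the converse of \eqref{easy} holds therefore lies between $B+4$ and $4B-2$. These bounds agree for $B=2$. We do not determine the exact value for $B\ge3$.

Section 2 concerns the zeros of the Mellin transform. Section 3 treats finitely atomic measures and Section 4 treats arbitrary Berger measures. The examples are constructed in Sections 5 and 6.

\section{The Mellin Transform and the Iterated Aluthge Transforms}

In this section \eqref{rep} holds for a real measure $\mu$ on $[0,\infty)$ that is either positive and compactly supported, or finitely atomic. In both cases $\alpha_n^2\to\max\supp\mu$. Multiplying $W$ by a constant, we assume from now on that this limit is $1$. The Berger measure of a subnormal iterate is then also supported in $[0,1]$. The Mellin transform
$$M(z):=\int_{(0,1]}t^z\,d\mu(t)$$
is bounded and holomorphic on $\C_+:=\{\re z>0\}$. It is positive for large real $z$, and $M(n)=\gamma_n$ for $n\ge1$.

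We use two classical facts. The zeros $\zeta$ of a nonzero bounded holomorphic function on $\re z>\sigma$ satisfy the Blaschke condition $\sum(\re\zeta-\sigma)/(1+|\zeta|^2)<\infty$. The abscissa of convergence of the Laplace transform of a positive measure, if finite, is a singular point of the transform (Landau's theorem, \cite[Chapter II, \S5]{Wid}).

\begin{lem}\label{func}
Suppose that $\Delta_\lambda^kW$ is subnormal, and let $M_k$ be the Mellin transform of its Berger measure. Then, for large real $x$,
\begin{equation}\label{fe}
M_k(x)=C_k\prod_{j=0}^kM(x+j)^{w_j}.
\end{equation}
If $\mu$ is finitely atomic, then $M>0$ on $\R$, $M_k$ is entire, and \eqref{fe} holds on $\R$.
\end{lem}

\begin{proof}
By \eqref{mom}, the identity holds at the positive integers. By Rolle's theorem,
$$D(z):=\frac{M_k'(z)}{M_k(z)}-\sum_jw_j\frac{M'(z+j)}{M(z+j)}$$
has a zero in $(n,n+1)$ for every large $n$. The function $D(z)M_k(z)\prod_jM(z+j)$ is bounded and holomorphic on $\re z>1$, so the Blaschke condition gives $D=0$. This proves \eqref{fe}.

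Let $\mu$ be finitely atomic. Let $x_0$ be the largest real zero of $M$, or $-\infty$ if there is none. The right side of \eqref{fe} is real analytic on $(x_0,\infty)$. By Landau's theorem, the integral defining $M_k$ converges there, and \eqref{fe} persists. If $x_0$ were finite, then $M_k(x)\to0$ as $x\downarrow x_0$. This is impossible, since $M_k$ is positive and nonincreasing.
\end{proof}

The next two propositions extend \cite[Proposition 3.2 and Theorem 3.4]{CEOZ}, from which we take the idea of comparing multiplicities along $\zeta+\Z$. Put $\Omega:=\C$ if $\mu$ is finitely atomic, and $\Omega:=\C_+$ otherwise.

\begin{prop}\label{zeros}
Suppose that $\Delta_\lambda^kW$ is subnormal for some $k\ge1$, and let $\zeta\in\Omega$ be a zero of $M$, of multiplicity $m(\zeta)$.
\begin{itemize}
\item[(i)] If $\lambda=a/b$, then $b^k$ divides $m(\zeta)$.
\item[(ii)] If $\lambda$ is irrational, then $\zeta-1\notin\Omega$.
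\item[(iii)] In both cases, $m(\zeta)\ge(1-\lambda)^{-k}$.
\end{itemize}
\end{prop}

\begin{proof}
Set $m(z)=0$ where $M(z)\neq0$. Taking residues in $D=0$ gives
\begin{equation}\label{res}
\sum_{j=0}^kw_j\,m(z+j)\in\Z_+\qquad(z\in\Omega).
\end{equation}
By the Blaschke condition, there is a least $n\ge0$ such that $m(\zeta+n+j)=0$ for $1\le j\le k$. Then $\zeta':=\zeta+n$ is a zero of $M$.

(i) By \eqref{res}, $b^k$ divides $\sum_j\binom kja^j(b-a)^{k-j}m(z+j)$. Since $b-a$ is prime to $b$, we find successively that $b^k$ divides $m(\zeta'),m(\zeta'-1),\dots,m(\zeta)$.

(ii) Suppose that $\zeta-1\in\Omega$. At $z=\zeta'$, \eqref{res} shows that $w_0$ is rational. At $z=\zeta'-1$, it then shows that $w_1$ is rational. But $w_1/w_0=k\lambda/(1-\lambda)$ is irrational.

(iii) For rational $\lambda$ this follows from (i). For irrational $\lambda$, (ii) gives $m(\zeta+j)=0$ for all $j\ge1$, so $w_0m(\zeta)$ is a positive integer.
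\end{proof}

A \emph{generalized polynomial} is a finite sum $\sum h_fx^f$ with real coefficients and real exponents $f\ge0$.

\begin{prop}\label{root}
Let $\mu$ be finitely atomic with at least two atoms in $(0,1]$, and let $\Delta_\lambda^kW$ be subnormal for some $k\ge1$. Then $\lambda=a/b$ is rational, and $M(z)=H(e^{-z})^B$, where $B=b^k$ and $H$ is a generalized polynomial that is positive on $[0,\infty)$.
\end{prop}

\begin{proof}
By Hadamard's factorization theorem, $M$ has a zero. Proposition \ref{zeros} shows that $\lambda$ is rational and that $M=h^B$ with $h$ entire. We may take $h>0$ on $\R$. That $h$ is an exponential polynomial is a case of a theorem of Ritt \cite{Ritt}; here is a direct argument.

Let $e^{-Bd}$ be the least positive atom of $\mu$, so that $|h(z)|\le C(1+e^{-d\re z})$. For large $\re z$, the binomial series gives an absolutely convergent expansion $h(z)=\sum_{f\ge0}h_fe^{-fz}$. Its coefficients are real, $h_0>0$, and each bounded interval contains finitely many exponents. For large $\sigma$,
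$$h_f=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Th(\sigma+i\tau)e^{f(\sigma+i\tau)}\,d\tau .$$
By Cauchy's theorem the limit is the same for every $\sigma\in\R$. Letting $\sigma\to-\infty$ gives $h_f=0$ for $f>d$.
\end{proof}

\section{Applications to Finitely Atomic Measures}

For a generalized polynomial or a power series, $Q\succeq0$ means that all coefficients are nonnegative. In the next two lemmas, $B\ge2$ is an integer, $r_1,\dots,r_B$ are positive and not all equal, and $H=\sum h_fx^f$ is a generalized polynomial of degree $d$ with $h_0=1$. We assume that
\begin{equation}\label{hyp}
Q(x):=\prod_{l=1}^BH(r_lx)\succeq0,\qquad\text{but}\quad H\not\succeq0 .
\end{equation}
Write $P:=H^B=\sum c_\nu x^\nu$ and $A:=\{\nu:c_\nu\ne0\}$, and let $g$ be the least positive exponent of $H$. The reflection $H^*(x):=x^dH(1/x)/h_d$ satisfies \eqref{hyp} with the numbers $1/r_l$. Indeed, $Q$ has no positive zero, so neither has $H$, and therefore $h_d>0$.

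\begin{lem}\label{local}
\begin{itemize}
\item[(i)] The two lowest and the two highest terms of $H$ have positive coefficients. In particular, $H$ has at least five terms.
\item[(ii)] Every interval $(y,y+d]\subset[0,Bd]$ meets $A$.
\item[(iii)] We have $c_g>0$ and $c_{2g}>0$. If $\card(A\cap[0,d])\le3$, then all exponents of $H$ are multiples of $g$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\pi_f:=\sum_lr_l^f$.

(i) The coefficient of $x^g$ in $Q$ is $\pi_gh_g$, so $h_g>0$. The same applies to $H^*$.

(ii) Comparing coefficients in $HP'=BH'P$ gives Euler's recurrence
\begin{equation}\label{rec}
\sum_{\nu+f=n}(\nu-Bf)\,c_\nu h_f=0\qquad(n\in\R).
\end{equation}
Let $n$ be the least element of $A$ above $y$. The term $(\nu,f)=(n,0)$ is nonzero, so some $\nu\in A$ lies in $[n-d,n)$. Then $\nu\le y$, and $n\le y+d$.

(iii) Clearly $c_g=Bh_g>0$. For $c_{2g}$ we argue as in \cite[Lemma 4.3]{CEOZ}. Since $\pi_g^2<B\pi_{2g}$, the coefficient of $x^{2g}$ in $Q$ satisfies
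$$0\le\pi_{2g}h_{2g}+\frac{\pi_g^2-\pi_{2g}}2h_g^2<\pi_{2g}\Big(h_{2g}+\frac{B-1}2h_g^2\Big)=\frac{\pi_{2g}}Bc_{2g}.$$
Now let $\card(A\cap[0,d])\le3$. The terms of $H$ are the terms with exponent at most $d$ in the binomial series of $P^{1/B}$. If $2g>d$, there are at most three of them, contrary to (i). So $A\cap[0,d]=\{0,g,2g\}$, and the assertion follows.
\end{proof}

\begin{lem}\label{count}
Under \eqref{hyp}, $\card A\ge B+5$.
\end{lem}

\begin{proof}
Suppose first that $[0,d]$ and $[(B-1)d,Bd]$ each contain at least four points of $A$. If $B=2$, this gives seven points. If $B\ge3$, the intervals $(jd,(j+1)d]$, $1\le j\le B-3$, each contain a further point, and $\card A\ge8+(B-3)$.

Otherwise, after a reflection, $\card(A\cap[0,d])\le3$. By Lemma \ref{local} and a change of variable, we may assume that $g=1$ and that $H$ is an ordinary polynomial of degree $d\ge4$. Then $0,1,2\in A$. There are two cases.

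\emph{Case 1: $[(B-1)d,Bd]$ contains at least four points of $A$.} The intervals $(2+jd,2+(j+1)d]$, $0\le j\le B-3$, lie below $(B-1)d$, and each meets $A$. Hence $\card A\ge3+(B-2)+4$.

\emph{Case 2: it contains at most three.} By Lemma \ref{local}(iii), the least positive exponent of $H^*$ divides both $d$ and $d-1$, so it equals $1$. Thus $h_{d-1}>0$ and $Bd-2,Bd-1,Bd\in A$. In \eqref{rec} with $n=d+1$, the terms with $\nu\le2$ add up to
$$(1-Bd)c_1h_d+\big(2-B(d-1)\big)c_2h_{d-1}<0 .$$
So $A$ meets $(2,d+1]$. It also meets each interval $(jd+1,(j+1)d+1]$, $1\le j\le B-2$. These $B-1$ intervals lie below $Bd-2$, and hence $\card A\ge3+(B-1)+3$.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{finite}
Let the moments of $W$ be represented by a finitely atomic real measure on $[0,\infty)$ with $p$ atoms in $(0,\infty)$, and let $k\ge1$.
\begin{itemize}
\item[(i)] If $\lambda$ is irrational and $p\ge2$, then $\Delta_\lambda^kW$ is not subnormal.
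\item[(ii)] If $\lambda=a/b$, $B=b^k$ and $p\le B+4$, then $\Delta_\lambda^kW$ is subnormal if and only if $W^{(1/B)}$ is subnormal.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is contained in Proposition \ref{root}, and one half of (ii) is \eqref{easy}. Let $\Delta_\lambda^kW$ be subnormal, and write $M(z)=H(e^{-z})^B$ as in Proposition \ref{root}; if $p=1$, take $H$ constant. Let $r_1,\dots,r_B$ list the numbers $e^{-j}$, $0\le j\le k$, with $e^{-j}$ repeated $Bw_j$ times. By \eqref{fe},
$$M_k(z)=C_k\prod_lH(r_le^{-z}).$$
The Mellin transform determines the measure on $(0,1]$, so $\prod_lH(r_lx)\succeq0$. Since $H^B$ has $p\le B+4$ terms, Lemma \ref{count}, applied to $H/h_0$, forces $H\succeq0$.

At $x=0$, \eqref{fe} gives $M(0)^{w_0}=M_k(0)\le1$, so $H(1)\le1$. Therefore
$$(1-H(1))\,\delta_0+\sum_fh_f\,\delta_{e^{-f}}$$
is a positive measure with moments $\gamma_n^{1/B}$.
\end{proof}

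\section{Arbitrary Berger Measures}

Until Theorem \ref{main}, we assume that $W$ is subnormal with $\|W\|=1$ and that $\Delta_\lambda^kW$ is subnormal for infinitely many $k$. All limits in $k$ are taken along these values.

By Proposition \ref{zeros}(iii), $M$ has no zero in $\C_+$. Write $M=e^{-\psi}$, with $\psi$ real on $(0,\infty)$. On that half-line $\psi$ is nondecreasing. Since $|M(z)|\le M(\re z)\le1$ and $1\in\supp\mu$,
\begin{equation}\label{ridge}
\re\psi(z)\ge\psi(\re z)\ge0,\qquad \psi(\sigma)=o(\sigma)\quad(\sigma\to+\infty).
\end{equation}
If $f$ is holomorphic on $\C_+$ with $\re f\ge0$, and $f(\sigma)$ is real for some $\sigma>0$, then the Schwarz lemma gives
\begin{equation}\label{schwarz}
|f(z)|\le f(\sigma)\,\frac{|z+\sigma|^2}{\sigma\re z}.
\end{equation}
In particular, $\psi(z)=O(|z|^2)$ on each half-plane $\re z\ge\sigma>0$. By Laplace inversion of $-\psi(z)/z^4$, there is a continuous real function $R$ on $[0,\infty)$, which is $O(e^{\sigma x})$ for every $\sigma>0$, such that
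\begin{equation}\label{R}
-\psi(z)=\int_0^\infty R(x)\,\partial_x^4\big(e^{-xz}\big)\,dx\qquad(z\in\C_+).
\end{equation}
The distribution $R^{(4)}$ plays the role of a L\'evy measure, and our task is to prove that it is positive on $(0,\infty)$.

\begin{lem}\label{levy}
If $\int R\,\varphi^{(4)}\ge0$ for all nonnegative $\varphi\in C_c^\infty(0,\infty)$, then $W$ is $\MID$.
\end{lem}

\begin{proof}
Let $n\ge5$ and $\sigma>0$. Differentiating \eqref{R} and cutting off $x^ne^{-\sigma x}$ near $0$ and $\infty$, we get
$$(-1)^{n+1}\psi^{(n)}(\sigma)=\int_0^\infty R(x)\,\partial_x^4\big(x^ne^{-\sigma x}\big)\,dx\ge0 .$$
By \eqref{ridge}, \eqref{schwarz} and Cauchy's estimates, $\psi^{(n)}(\sigma)=O(\psi(\sigma)\sigma^{-n})\to0$ as $\sigma\to\infty$, for every $n\ge1$. Integration from $\infty$ now gives $(-1)^{n+1}\psi^{(n)}\ge0$ for all $n\ge1$. Thus $\psi$ is a Bernstein function. Consequently, for each $s>0$, $e^{-s\psi}$ is the Laplace transform of a positive measure on $[0,\infty)$ of mass at most $1$ \cite[Chapters 1 and 3]{SSV}. Transporting it by $t=e^{-x}$ and placing the missing mass at $t=0$ gives a Berger measure for $W^{(s)}$.
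\end{proof}

Fix a nonzero, nonnegative $\varphi\in C_c^\infty(0,\infty)$. We shall obtain $\int R\varphi^{(4)}$ as a limit of integrals of nonnegative functions against the Berger measures of the iterates. Below, $c$ and $C$ are positive constants that do not depend on $k$; they may depend on $\varphi$ and on orders of differentiation.

Put $u(x):=-\log(1-\lambda+\lambda e^{-x})$, so that
$$\sum_jw_je^{-jx}=e^{-ku(x)},\qquad u(0)=0,\quad u'>0,\quad u''<0 .$$
Choose $I=[x_1,x_2]\subset(0,\infty)$ containing $\supp\varphi$ in its interior. Choose $x_0\in(0,x_1)$ so small that $s_0:=u'(x_0)>u(x_1)/x_1$. Then
\begin{equation}\label{gap}
u(x)-s_0x\le-c\qquad(x\in I).
\end{equation}
Let $v$ equal $u$ on $[x_0,\infty)$, and the tangent line of $u$ at $x_0$ on $[0,x_0]$. Then $v$ is concave and $\eta:=v(0)>0$. Since $v-\eta$ is subadditive,
\begin{equation}\label{sub}
v(y_1+\dots+y_n)\le v(y_1)+\dots+v(y_n)-(n-1)\eta\qquad(y_i\ge0).
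\end{equation}
Define
\begin{gather*}
\psi^+(z):=\sum_{j\ge s_0k}w_j\psi(z+j),\qquad \psi^-(z):=\sum_{j<s_0k}w_j\psi(z+j),\\
\omega(x):=\sum_{j<s_0k}w_je^{-jx}.
\end{gather*}
By Lemma \ref{func} and \eqref{R}, on $\C_+$ we have
\begin{equation}\label{split}
M_k=C_ke^{-\psi^+}e^{-\psi^-},\qquad -\psi^-(z)=\int_0^\infty R(x)\,\partial_x^4\big(\omega(x)e^{-xz}\big)\,dx .
\end{equation}
Moreover,
\begin{equation}\label{omega}
|\omega^{(m)}|\le k^me^{-kv}\ \text{ on }[0,\infty),\qquad e^{ku}\omega\to1\ \text{ in }C^\infty(I).
\end{equation}
For the first assertion use $\omega\le e^{-ku}$ and, when $x\le x_0$, $\omega(x)\le\omega(x_0)e^{s_0k(x_0-x)}$. For the second, the $m$-th derivative of $e^{-ku}-\omega$ has modulus at most $k^me^{-s_0kx}$, and \eqref{gap} applies.

The function $\psi^+$ is holomorphic with nonnegative real part on $\re z>-s_0k$. For $F\in C_c^\infty(\R)$, set $\check F(z):=\int F(x)e^{xz}dx$ and
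\begin{equation}\label{Phi}
\Phi(x):=\frac1{2\pi}\int_\R e^{-\psi^+(z)}\check F(z)e^{-xz}\,d\tau,\qquad z=\sigma+i\tau .
\end{equation}
This smooth function does not depend on the choice of $\sigma>-s_0k$. If $\supp F\subset I$, letting $\sigma\to+\infty$ shows that $\Phi=0$ on $[x_2,\infty)$.

The next lemma, proved by the saddle point method, compensates for the factor $e^{-\psi^+}$ while keeping $F$ nonnegative.

\begin{lem}\label{test}
For large $k$ there are smooth functions $F=F_k\ge0$, supported in $\supp\varphi$, such that for each fixed $m\ge0$:
\begin{itemize}
\item[(i)] $|F^{(m)}|\le e^{ku+o(k)}$ uniformly on $\supp\varphi$;
\item[(ii)] $e^{-ku}\Phi\to\varphi$ in $C^m(I)$;
\item[(iii)] $|\Phi^{(m)}|\le Ce^{k(v-c)}$ on $[0,x_1]$, and $\Phi(0)\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\chi(s):=-\psi^+(-ks)/k$ for $\re s<s_0$. By \eqref{ridge},
$$\re\chi(s)\le\chi(\re s)\le0,\qquad |\chi(0)|\le\varepsilon_k:=\psi(k)/k\to0 .$$
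Apply \eqref{schwarz} to $-\chi(s_0-z)$ with $\sigma=s_0$, and then Cauchy's estimates. Since $u'(I)$ is a compact subset of $(0,s_0)$, we obtain
\begin{equation}\label{chi}
|\chi^{(m)}(s)|\le C\varepsilon_k(1+|s|^2)\qquad(\re s\in u'(I)).
\end{equation}

(i) For $x\in I$ write $s=u'(x)$ and $X=X(x):=x+\chi'(s)$. By \eqref{chi}, $X$ tends to the identity in $C^\infty(I)$. So for large $k$ it is a diffeomorphism onto an interval containing $\supp\varphi$ in its interior. Define $U$ on $X(I)$ by
\begin{equation}\label{U}
U(X)-sX=u(x)-sx-\chi(s).
\end{equation}
Differentiating in $x$ gives $U'(X)=s$, and hence $U''(X)=u''(x)/X'(x)$. It follows that $U''\le-c$, that each derivative of $U$ is bounded uniformly in $k$, and that $U-u\to0$ uniformly. The function
$$F:=\varphi\,e^{kU}$$
therefore satisfies (i).

(ii) Keep $x\in I$ and $s=u'(x)$. In \eqref{Phi} take $z=-ks+i\sqrt k\,\xi$, and in the integral defining $\check F$ write the variable as $X+y/\sqrt k$. By \eqref{U} and Taylor's formula,
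\begin{equation}\label{saddle}
e^{-ku(x)}\Phi(x)=\frac1{2\pi}\int_\R e^{E(x,\xi)}\,\widehat G(x,\xi)\,d\xi ,
\end{equation}
where $\widehat G(x,\xi):=\int G(x,y)e^{i\xi y}dy$ and
\begin{align*}
G(x,y)&:=\varphi\Big(X+\frac y{\sqrt k}\Big)\exp\Big(y^2\int_0^1(1-r)\,U''\Big(X+\frac{ry}{\sqrt k}\Big)dr\Big),\\
E(x,\xi)&:=k\Big(\chi\Big(s-\frac{i\xi}{\sqrt k}\Big)-\chi(s)+\frac{i\xi}{\sqrt k}\chi'(s)\Big)\\
&\phantom{:}=-\xi^2\int_0^1(1-r)\,\chi''\Big(s-\frac{ir\xi}{\sqrt k}\Big)dr .
\end{align*}
Here $G=0$ when $X+y/\sqrt k\notin\supp\varphi$.

The bounds on $U$ give $|\partial_x^m\partial_y^nG|\le Ce^{-cy^2}$. Hence $|\partial_x^m\widehat G|\le C(1+|\xi|)^{-n}$ for all $m$ and $n$. The first expression for $E$ shows that $\re E\le0$. The second, with \eqref{chi}, shows that $|\partial_x^mE|\le C\varepsilon_k(1+|\xi|)^4$. Thus
$$|\partial_x^m(e^E-1)|\le C\varepsilon_k(1+|\xi|)^{4m+4}.$$
Replacing $e^E$ by $1$ therefore changes \eqref{saddle} by $O(\varepsilon_k)$ in $C^m(I)$. By Fourier inversion, what remains is $G(x,0)=\varphi(X(x))$, which tends to $\varphi$ in $C^m(I)$.

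(iii) Now let $s\in[0,s_0)$ be arbitrary and take $\sigma=-ks$ in \eqref{Phi}. Use $|e^{-\psi^+}|\le1$, part (i), and $m+2$ integrations by parts in $\check F$. This gives
$$|\Phi^{(m)}(x)|\le\exp\Big(k\max_{y\in\supp\varphi}\big(u(y)-s(y-x)\big)+o(k)\Big),$$
uniformly in $x$ and $s$. By continuity the bound also holds for $s=s_0$. The choice $x=0$, $s=s_0$ gives $\Phi(0)\to0$, by \eqref{gap}. For $x\in[0,x_1]$, choose $s=v'(x)$. For $y\in\supp\varphi$, concavity gives
$$v(x)+v'(x)(y-x)-u(y)\ge\int_{x_1}^y\big(u'(x_1)-u'(t)\big)\,dt\ge2c ,$$
which proves the remaining estimate.
\end{proof}

We come to the second main result.

\begin{thm}\label{main}
Let $W$ be a subnormal weighted shift and let $0<\lambda<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta_\lambda^kW$ is subnormal for infinitely many $k$.
\item[(ii)] $\Delta_\lambda^kW$ is subnormal for every $k$.
\item[(iii)] $W^{(1/2^k)}$ is subnormal for every $k$.
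\item[(iv)] $W$ is $\MID$.
\end{itemize}
\end{thm}

\begin{proof}
The equivalence of (iii) and (iv) follows by taking products and limits of moment sequences. The implication (iv)$\Rightarrow$(ii) was recalled in the introduction, and (ii)$\Rightarrow$(i) is trivial.

Assume (i), and keep the notation above. Let $\mu_k$ be the Berger measure of $\Delta_\lambda^kW$, and let $F$ be given by Lemma \ref{test}. Fourier inversion on the line $z=1+i\tau$ and \eqref{split} give
\begin{equation}\label{pos}
0\le\frac1{C_k}\int_{(0,1]}F(-\log t)\,d\mu_k(t)=\frac1{2\pi}\int_\R e^{-\psi^-(z)}e^{-\psi^+(z)}\check F(z)\,d\tau .
\end{equation}

Fix an integer $N\ge2$ with $N\eta>u(x_2)$. Since $\re\psi^-\ge0$ and $\omega(0)\le e^{-k\eta}$, on this line
$$\Big|e^{-\psi^-}-\sum_{n<N}\frac{(-\psi^-)^n}{n!}\Big|\le|\psi^-|^N\le Ce^{-kN\eta}(k+|\tau|)^{2N}.$$
By Lemma \ref{test}(i), $|\check F(z)|\le e^{ku(x_2)+o(k)}(1+|\tau|)^{-2N-2}$. So the Taylor remainder contributes $o(1)$ to \eqref{pos}. By \eqref{split}, \eqref{Phi} and Fubini's theorem, \eqref{pos} becomes
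\begin{equation}\label{sum}
0\le\Phi(0)+\sum_{n=1}^{N-1}\frac{J_n}{n!}+o(1),
\end{equation}
where
$$J_n:=\int_{[0,\infty)^n}\prod_{i=1}^nR(y_i)\ \partial_{y_1}^4\cdots\partial_{y_n}^4\Big[\Phi(y_1+\dots+y_n)\prod_{i=1}^n\omega(y_i)\Big]dy .$$
The integrand vanishes unless $y_1+\dots+y_n\le x_2$.

By Lemma \ref{test}, $\Phi(0)\to0$, and $|\Phi^{(m)}|\le Ck^me^{kv}$ on $[0,x_2]$. Together with \eqref{omega} and \eqref{sub}, this gives
$$|J_n|\le Ck^{4n}e^{-k(n-1)\eta}\to0\qquad(2\le n<N).$$
Finally, \eqref{omega} and Lemma \ref{test}(ii),(iii) show that $\omega\Phi\to\varphi$ in $C^4[0,x_2]$. Hence $J_1\to\int R\varphi^{(4)}$. Passing to the limit in \eqref{sum} gives $\int R\varphi^{(4)}\ge0$, and Lemma \ref{levy} yields (iv).
\end{proof}

For the usual Aluthge transform, $W$ need not be assumed subnormal.

\begin{cor}
A weighted shift with convergent weights is $\MID$ if and only if infinitely many of its Aluthge iterates are subnormal.
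\end{cor}

\begin{proof}
We may assume that $W$ is a contraction. If infinitely many iterates are subnormal, Theorem \ref{main} shows that each of them is $\MID$. By \cite[Section 4]{BCE2}, a contractive shift with convergent weights is $\MID$ if one of its Aluthge iterates is. The converse was noted in the introduction.
\end{proof}

Convergence cannot be omitted: the shift with weights $1,2,1,2,\dots$ is not subnormal, while its Aluthge transform has constant weights.

\section{Counterexamples with $4B-1$ Atoms}

Given $q\in(0,1)$ and a power series $P$ with $P(0)>0$, put
$$P^{[k]}(y):=\prod_{j=0}^kP(q^jy)^{w_j}.$$
If $P=H^B$ with $H(0)>0$ and all $Bw_j$ are integers, then
\begin{equation}\label{dil}
P^{[k]}(y)=\prod_{l=1}^BH(r_ly),
\end{equation}
where the list $r_1,\dots,r_B$ contains $q^j$ exactly $Bw_j$ times.

\begin{lem}\label{crit}
Let $P_1,\dots,P_m\succeq0$ be power series with positive constant terms and radii of convergence greater than $1$. Let $q_1,\dots,q_m\in(0,1)$ have rationally independent logarithms. Let $W$ be the subnormal shift with $M(z)=\prod_iP_i(q_i^z)/P_i(1)$.
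\begin{itemize}
\item[(i)] $\Delta_\lambda^kW$ is subnormal if and only if $P_i^{[k]}\succeq0$ for all $i$, where $P_i^{[k]}$ is formed with $q_i$.
\item[(ii)] If $n$ is a positive integer and $W^{(1/n)}$ is subnormal, then $P_i^{1/n}\succeq0$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Delta_\lambda^kW$ is subnormal, then by \eqref{fe} the function $M_k(x)$ is, for large $x$, a positive multiple of the absolutely convergent Dirichlet series $\prod_iP_i^{[k]}(q_i^x)$. By uniqueness of the Mellin transform, this series has nonnegative coefficients. By independence, every coefficient of every $P_i^{[k]}$ occurs among them, up to a positive factor.

Conversely, let $P_i^{[k]}\succeq0$ for all $i$. These functions are analytic along $[0,1]$, so their series converge at $1$ by Pringsheim's theorem. The Dirichlet series then defines a Berger measure for $\Delta_\lambda^kW$.

In (ii), the $n$-th power of the Mellin transform attached to $W^{(1/n)}$ agrees with $M$ at the positive integers, hence on $\C_+$. We conclude as in the first paragraph.
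\end{proof}

For $B=2$, the next theorem recovers the existence of a seven-atom counterexample. As in \cite[Section 5]{CEOZ}, we use a quartic with a negative middle coefficient.

\begin{thm}\label{counter}
Let $\lambda=a/b$, $k\ge1$ and $B=b^k$. There is a subnormal shift $W$, whose Berger measure has exactly $4B-1$ atoms, such that $\Delta_\lambda^kW$ is subnormal and $W^{(1/B)}$ is not.
\end{thm}

\begin{proof}
Let
$$H(y):=y+y^3+\varepsilon L(y^2),\qquad L(t):=2-\kappa_1t+\kappa_2t^2,$$
where $\varepsilon>0$ is small and $\kappa=(\kappa_1,\kappa_2)$ is near $\kappa^0:=(2(B-1),B(B-1))$. For fixed positive $r=(r_1,\dots,r_B)$, consider the coefficients of $\prod_lH(r_ly)$ as $\varepsilon\to0$.

Those of $y^{B+2j}$, $0\le j\le B$, have positive limits. Those of $y^{B-j}$ and $y^{3B+j}$, $2\le j\le B$, have positive leading terms of order $\varepsilon^j$. The remaining ones belong to $y^{B-1+2j}$, $0\le j\le B+1$. They equal $\varepsilon r_1\cdots r_B(D_j+O(\varepsilon))$, where
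$$\sum_jD_jt^j:=\sum_lr_l^{-1}L(r_l^2t)\prod_{i\ne l}(1+r_i^2t).$$

For $r=(1,\dots,1)$ this sum is $BL(t)(1+t)^{B-1}$, and at $\kappa=\kappa^0$ one finds
$$D_j=B(j-1)(j-2)\binom{B+1}j .$$
So $D_1=D_2=0$, and the other $D_j$ are positive. The Jacobian determinant of $(D_1,D_2)$ with respect to $\kappa$ is $-B^2$. By the implicit function theorem, there is $\kappa(\varepsilon)\to\kappa^0$ for which the coefficients of $y^{B+1}$ and $y^{B+3}$ in $P:=H^B$ vanish. For small $\varepsilon$, the other $4B-1$ coefficients are positive.

For general $r$ and $\kappa=\kappa^0$, with $\pi_m:=\sum_lr_l^m$,
\begin{align*}
D_1&=2(\pi_2\pi_{-1}-B\pi_1),\\
D_2&=(\pi_2^2-\pi_4)\pi_{-1}-2B\pi_2\pi_1+B(B+1)\pi_3 .
\end{align*}
Take $r$ as in \eqref{dil}. Each $D_j$ is homogeneous in $r$, so to find its sign we may rescale to $\prod_l r_l=1$. Put $T:=\frac12\sum_l(\log r_l)^2>0$. As $q\to1$ we have $\pi_m=B+m^2T+o(T)$, and hence
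$$D_1=8BT+o(T),\qquad D_2=8B(B-1)T+o(T).$$
Fix $q$ so close to $1$ that all $D_j$ are positive. Then $P^{[k]}\succeq0$ for small $\varepsilon$, whereas $P^{1/B}=H\not\succeq0$. Lemma \ref{crit} with $m=1$ completes the proof.
\end{proof}

\section{Examples with Prescribed Subnormal Iterates}

We finally show that condition (i) of Theorem \ref{main} cannot be weakened. Passing from $\log P$ to $\log P^{[k]}$ multiplies the coefficient of $y^m$ by $(1-\lambda+\lambda q^m)^k$. Put
$$\tau_m:=\frac{1-\lambda+\lambda q^m}{(1-\lambda+\lambda q)^m}.$$
Then $1<\tau_2<\tau_3$. As $q\to1$, we have $\log\tau_m\sim\binom m2\lambda(1-\lambda)(\log q)^2$, so $\theta:=\log\tau_3/\log\tau_2\to3$. If
\begin{equation}\label{jet}
\log P(y)=\varepsilon y-\beta(\varepsilon y)^2+\beta'(\varepsilon y)^3+O(y^4),
\end{equation}
then, in the variable $Y:=\varepsilon(1-\lambda+\lambda q)^ky$,
\begin{equation}\label{cubic}
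P^{[k]}=1+Y+\Big(\frac12-\beta\tau_2^k\Big)Y^2+\Big(\frac16-\beta\tau_2^k+\beta'\tau_3^k\Big)Y^3+O(Y^4).
\end{equation}

\begin{lem}\label{block}
Let $q\in(0,1)$, $K\in\Z_+$ and $\beta,\beta'\in\R$. There are $\varepsilon>0$ and a power series $P$ satisfying \eqref{jet}, with radius of convergence greater than $1$, such that for $0\le k\le K$ we have $P^{[k]}\succeq0$ whenever the coefficients of $Y^2$ and $Y^3$ in \eqref{cubic} are nonnegative. If $\lambda$ is rational, $P$ may be taken to be a polynomial.
\end{lem}

\begin{proof}
Let $\ell(y)$ be the cubic in \eqref{jet}. For general $\lambda$, take
$$P:=\exp\Big(\ell(y)+\sum_{m\ge4}(y/2)^m\Big).$$
Let $T_k$ be the cubic Taylor polynomial of $P^{[k]}$. For $k\le K$, the coefficient of $y^m$ in $\log T_k$ has modulus at most $(C\varepsilon)^m$. For $m\ge4$, its coefficient in $\log P^{[k]}$ is at least $(1-\lambda)^K2^{-m}$. So $\log(P^{[k]}/T_k)\succeq0$ for small $\varepsilon$, and $T_k\succeq0$ implies $P^{[k]}\succeq0$.

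For $\lambda=a/b$, put $B:=b^K$. Let $H$ be the cubic Taylor polynomial of $e^{\ell/B}$ plus $\varepsilon(y^4+y^5+y^6+y^7)$, and take $P:=H^B$. Then \eqref{dil} applies for all $k\le K$. Let $4\le n\le7B$ and $j:=\lceil n/7\rceil$. Each product contributing to $y^n$ in \eqref{dil} has at least $j$ nonconstant factors. Those that use the quadratic or cubic term of $H$ are therefore $O(\varepsilon^{j+1})$. All the others are positive. One of them has order exactly $\varepsilon^j$, because $n$ is a sum of $j$ integers from $\{4,5,6,7\}$. So the coefficient of $y^n$ is positive for small $\varepsilon$.
\end{proof}

\begin{thm}\label{sets}
Let $0<\lambda<1$ and $S\subset\Z_+$. There is a subnormal shift $W$ with
$$\{k\in\Z_+:\Delta_\lambda^kW\text{ is subnormal}\}=S$$
if and only if $S=\Z_+$, or $S$ is finite and contains $0$. In the finite case, $W$ can be chosen so that no $W^{(1/n)}$, $n=2,3,\dots$, is subnormal, and also to be recursively generated when $\lambda$ is rational.
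\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{main}, and the unweighted shift gives $S=\Z_+$. Let $S$ be finite with $0\in S$, and put $K:=\max S$. We use Lemma \ref{block} to construct one series $P_0$, and one series $P_i$ for each $i\in\{1,\dots,K\}\setminus S$. Each has its own parameter $q$. These parameters are chosen close to $1$ and with rationally independent logarithms.

For $P_0$, take $\beta=\frac12\tau_2^{-K-1/2}$ and $\beta'=1$. Both coefficients in \eqref{cubic} are positive for $k\le K$, and that of $Y^2$ is negative for $k>K$. For $q$ near $1$ we have $\beta>\frac14$. So the coefficient $\frac{\varepsilon^2}n(\frac1{2n}-\beta)$ of $y^2$ in $P_0^{1/n}$ is negative for every $n\ge2$.

For $P_i$, put $t_0:=\theta/(6(\theta-1))$. The strictly convex function
$$f(t):=\frac16-t+\frac{t_0}\theta\Big(\frac t{t_0}\Big)^\theta\qquad(t>0)$$
satisfies $f(t_0)=f'(t_0)=0$. With $\beta=t_0\tau_2^{-i}$ and $\beta'=t_0\tau_3^{-i}/\theta$, the coefficient of $Y^3$ in \eqref{cubic} is $f(t_0\tau_2^{k-i})$. It vanishes for $k=i$ and is positive otherwise. After a slight decrease of $\beta'$, it is negative for $k=i$ and remains positive for all other $k\le K$. Since $t_0\to\frac14$ and $\tau_2\to1$ as $q\to1$, the coefficient of $Y^2$ is positive for all $k\le K$.

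Thus $P_0^{[k]}$ and all the $P_i^{[k]}$ have nonnegative coefficients exactly when $k\in S$. This includes $k=0$, so Lemma \ref{crit} applies and provides the required shift.
\end{proof}

\end{document}
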